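\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}

\title[Jumping loci of mixed Hodge numbers]{Jumping loci of mixed Hodge numbers of local systems on singular varieties and germs}
\author{Claude}
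\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe how the mixed Hodge numbers of an arbitrary complex algebraic variety, with coefficients in a complex of mixed Hodge modules, change under twisting by unitary characters. They are constant on each of finitely many sets, each the product of a polytope and an algebraic subset of the torus corresponding to $W_0H^1$. Every closed algebraic subset of this torus occurs. This gives an exact criterion for the jumping loci to be unions of polytopes. We prove the same decomposition for unitary local systems on complements in arbitrary analytic germs. As an application, all mixed Hodge numbers of the abelian congruence covers of any variety are quasi-polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex algebraic variety, possibly singular, reducible and non-compact, and let $V$ be a unitary local system on $X$. A unitary character $\chi$ of $\pi_1(X)$ defines a rank one local system $L_\chi$, and the groups $H^n(X,V\otimes L_\chi)$ carry a complex mixed Hodge structure. We study the dependence on $\chi$ of their Hodge numbers $h^{p,q}=\dim \Gr_F^p\Gr^W_{p+q}$.

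Libgober \cite{Li} showed that the loci $\dim \Gr_F^pH^n(X,V\otimes L_\chi)\ge l$ are finite unions of polytopes when $X$ is non-singular and quasiprojective and a non-singular compactification $\bar X$ has no non-trivial rank one local systems. Budur \cite[Theorem 1.4]{B} treated this case and also the case when $\bar X$ is arbitrary but $V$ extends to it. Neither paper considers the weight filtration. The loci defined by $\Gr^W$ alone were described by Lerer \cite[Theorem 1.4]{Le} for non-singular $X$ and trivial $V$. Our first purpose is to remove all the assumptions on $X$ and on the coefficients, and to treat the two filtrations together. The second is to obtain a local version for arbitrary analytic germs.

Put $\Char X=\Hom(\pi_1(X),\CC^*)$, and write $Z^u$ for the set of unitary characters in a subset $Z\subset\Char X$. A choice of generators $g_1,\dots,g_m$ of $H_1(X,\ZZ)$ identifies $(\Char X)^u$ with a subset of the cube $[0,1)^m$, by $\chi(g_j)=e^{2\pi i u_j}$. A \emph{polytope} is a subset of $(\Char X)^u$ given in the cube by finitely many conditions $\ell(u)=c$ or $\ell(u)>c$, where $\ell$ is a linear form with integer coefficients and $c\in\RR$. It is \emph{rational} if the constants $c$ are rational. A finite union of polytopes is called \emph{polyhedral}. This notion does not depend on the generators. It is preserved by Boolean operations, translations, homomorphisms and passage to connected components.

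The singularities of $X$ enter through one subtorus of $\Char X$, namely
$$T_0=\exp W_0H^1(X,\CC).$$
It is trivial if $X$ is normal.

\begin{theorem}\label{global}
Let $X$ be a connected complex algebraic variety and let $M$ be a bounded complex of mixed Hodge modules on $X$, for example a unitary local system. Then $(\Char X)^u$ is a finite union of sets
$$\Pi\cdot Z^u,\qquad \Pi\ \text{a polytope},\quad Z\subset T_0\ \text{Zariski locally closed},$$
on each of which all the numbers $h^{p,q}H^n(X,M\otimes L_\chi)$ are constant. The same holds for cohomology with compact supports. If $M$ is geometric, the polytopes can be taken rational.
\end{theorem}

Geometric complexes are defined in Section \ref{secglobal}. They include local systems with finite monodromy and their intersection complexes. If $W_0H^1(X)=0$, the theorem says that every locus defined by the numbers $h^{p,q}$ is polyhedral. In general nothing more can be said about the factor $Z$, on any $X$.

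\begin{theorem}\label{sharp}
Let $X$ be a connected variety and let $Z\subset T_0$ be Zariski closed. There is a geometric complex of mixed Hodge modules $M$ on $X$ such that
$$\{\chi\in(\Char X)^u\mid h^{0,0}H^0(X,M\otimes L_\chi)\ne0\}=Z^u.$$
Consequently, the loci $h^{p,q}H^n(X,M\otimes L_\chi)\ge l$ are
\begin{enumerate}
\item[(a)] polyhedral for all $M$ if and only if $\dim W_0H^1(X)\le1$;
\item[(b)] rational polyhedral for all geometric $M$ if and only if $W_0H^1(X)=0$.
\end{enumerate}
\end{theorem}

Now let $0\in\D\subset\X$ be germs of complex analytic sets, represented in a small ball. The cohomology of $\X-\D$ with unitary coefficients has a mixed Hodge structure (cf.\ Section \ref{seclocal}), so $T_0$ is again defined.

\begin{theorem}\label{local}
Suppose that $X=\X-\D$ is connected, and let $V$ be a local system on $X$.
\begin{enumerate}
\item[(a)] If $V$ is unitary, the numbers $h^{p,q}H^n(X,V\otimes L_\chi)$ are constant on the members of a finite cover of $(\Char X)^u$ by sets $\Pi\cdot Z^u$ as in Theorem \ref{global}.
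\item[(b)] For any $V$, the set $\{\chi\in\Char X\mid\dim H^n(X,V\otimes L_\chi)\ge l\}$ is a finite union of sets $\tau\cdot T\cdot Z$, where $\tau$ is a character, $T$ is a subtorus and $Z\subset T_0$ is Zariski closed.
\end{enumerate}
If $V$ has finite monodromy, the polytopes can be taken rational and the characters $\tau$ of finite order.
\end{theorem}

For an isolated singularity $\X$ with simply connected link, $T_0$ is trivial. In this case part (b) and the $\Gr_F$ version of part (a) were stated in \cite{Li}. Budur and Wang \cite{BW2} found the local argument there to be flawed. They proved (b) for trivial $V$ on complements in a ball, and also discussed singular ambient spaces. For links with $W_0H^1=0$, Budur and Rubi\'o \cite{BR} showed that the components through the trivial character are subtori. The factor $Z$ cannot be omitted even for links of isolated singularities, since their fundamental groups are arbitrary finitely presented groups \cite{KK}. We do not use the local results of \cite{Li}.

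The global results which we use concern the jumping of Betti numbers. After the work of Simpson \cite{Si} and Arapura \cite{A}, these were proved for non-singular varieties in \cite{BW1,BW3}. The relevance of the condition $W_0H^1=0$ for Betti numbers was found by Budur--Rubi\'o \cite{BR} and Esnault--Kerz \cite{EK}.

The numbers $h^{p,q}$ are not semicontinuous (cf.\ Section \ref{secex}), and we control them through Euler characteristics. For a simple Hodge module on a semiabelian variety, the cohomology of a generic twist is pure and lies in one degree. Its Hodge numbers are then given by Riemann--Roch for a Deligne extension, and polytopes appear as they do in \cite{Li,B}. We also borrow the exact functor given by generic vanishing, and the notion of a negligible sheaf, from \cite{GL,KW,K} (cf.\ \cite{MP} and the references there for Hodge modules on abelian varieties). When $W_0H^1\neq 0$, the Albanese map is defined only on an infinite abelian cover of $X$. The main step, Proposition \ref{key}, shows that the generically twisted cohomology of a suitable such cover is free over the group ring of the covering group.

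Theorems \ref{global} and \ref{sharp} are proved in Section \ref{secglobal}. In Section \ref{seclocal} we deduce Theorem \ref{local} by applying the global result to the exceptional fibre of a resolution. This requires both singular varieties and Hodge module coefficients. Section \ref{seccovers} treats abelian covers, and the last section contains examples.

\section{Mixed Hodge numbers on algebraic varieties}\label{secglobal}

Varieties are reduced separated schemes of finite type over $\CC$. We use algebraic, graded polarizable mixed Hodge modules with complex coefficients. This is the theory of \cite{Sa} without the rational structure and the quasi-unipotence assumption (cf.\ \cite{SS,Mo}). We need the following standard facts.

\begin{enumerate}
\item[(H1)] $\MHM(X)$ is an abelian category of finite length. The categories $D^b\MHM(X)$ have the six operations, compatible with those on constructible complexes. Modules on a point are mixed Hodge structures.
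\item[(H2)] A simple module is pure, and is a polarized variation of Hodge structure on a dense open subset of its support. The functor $f_!$ does not raise weights, and $f_*$ does not lower them.
\item[(H3)] Let $U=\bar U-D$, with $\bar U$ a projective manifold and $D$ a simple normal crossing divisor. Let $V$ be a polarized variation on $U$, and let $\V$ be its Deligne extension with eigenvalues of the residues in $[0,1)$. Then $\Gr_F^pH^n(U,V)=\mathbb H^n(\bar U,\Gr_F^p(\Omega^\bullet(\log D)\otimes\V))$ (cf.\ \cite[3.11]{Sa}, and \cite{T} for unitary $V$).
\end{enumerate}

We fix a proper hypercovering $X_\bullet\to X$ by non-singular varieties, in which $\epsilon:X_0\to X$ is the disjoint union of resolutions of the irreducible components.

\begin{lemma}\label{lift}
A unitary local system on $X$ underlies an object of $D^b\MHM(X)$ with stalks of type $(0,0)$. Morphisms of local systems lift uniquely to such objects.
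\end{lemma}

\begin{proof}
For two such objects $V,V'$, the morphisms $V\to V'$ are the morphisms of mixed Hodge structures $\CC\to H^0(X,R\cH om(V,V'))$. The target embeds in a sum of stalks, so it has type $(0,0)$. This proves the second claim. For the first, take the kernel of the difference map between the zeroth direct images of the variations $V|_{X_0}$ and $V|_{X_1}$, for the $t$-structure lifting the ordinary one \cite[4.6]{Sa}.
\end{proof}

Tensoring with a unitary $L_\chi$ is thus an exact functor on $\MHM(X)$. Locally in the analytic topology it changes nothing.

We call a constructible complex on $X$ \emph{geometric} if it lies in the thick triangulated subcategory generated by the complexes $Rf_!\CC_Y$, for all morphisms of varieties $f:Y\to X$. A complex of Hodge modules is geometric if its underlying complex is. By resolution of singularities, it suffices to take $Y$ non-singular and quasiprojective and $f$ proper. So the class is stable under $g^*$, $g_!$, tensor product and duality, and hence under $g_*$. By the decomposition theorem, a complex is geometric if and only if each of its simple perverse constituents is, up to shift, a direct summand of one of the latter generators. By the monodromy theorem, geometric local systems are quasi-unipotent at infinity.

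Part (b) of Theorem \ref{local} involves non-unitary characters, so we work in two settings at once.
\begin{itemize}
\item In the \emph{Hodge setting}, $\mathsf D(X)=D^b\MHM(X)$ and $\mathsf P(X)=\MHM(X)$. Every set of characters is replaced by its unitary part, and $h(H^*)$ is the collection of the numbers $h^{p,q}H^n$.
\item In the \emph{Betti setting}, $\mathsf D(X)=D^b_c(X,\CC)$ and $\mathsf P(X)$ is the category of perverse sheaves. All characters are allowed, and $h(H^*)$ is the collection of the numbers $\dim H^n$.
\end{itemize}
The cohomology functors $\mathsf D(X)\to\mathsf P(X)$ are denoted by $\cH^n$. A function on a torus is \emph{constructible} if it is constant on the members of a finite partition into Zariski locally closed sets.

\begin{lemma}\label{tower}
For $M\in\mathsf D(X)$ there are morphisms $0=M_0\to\dots\to M_k=M$ with cones $g_{i!}V_i[n_i]$. Here $g_i:U_i\to X$ is a morphism from a connected non-singular affine variety, and $V_i$ is a local system, or a polarized variation in the Hodge setting. The same holds with $g_{i*}$ in place of $g_{i!}$. If $M$ is geometric, the $V_i$ can be taken geometric.
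\end{lemma}

\begin{proof}
Choose a connected non-singular affine open subset $U$ of the support, with inclusion $g$, on which all $\cH^n(M)$ are smooth. Then $g^*M$ is an iterated extension of shifts of its simple constituents. The cones of $g_!g^*M\to M$ and $M\to g_*g^*M$ have smaller support, and we conclude by induction.
\end{proof}

Let $G=\Hom(A,\CC^*)$, where $A$ is a finitely generated abelian group and $\Hom(A,\QQ)$ has a mixed Hodge structure with types $(p,q)\in\{0,1\}^2$. The main example is $G=\Char X$. A rational mixed Hodge substructure $H$ defines a subtorus $T_H=\exp H_\CC$. We call its translates \emph{Hodge cosets}. A coset is \emph{torsion} if it contains a point of finite order.

Let $H'\subset H$ be the intersection of the kernels of all morphisms $H\to\QQ(0)$. The quotient $H/H'$ has weight zero, so $W_0H$ maps onto it. Every subspace of $W_0H$ is a substructure. We can therefore fix a decomposition of mixed Hodge structures
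\begin{equation}\label{decomp}
H=H'\oplus H'',\qquad H''\subset W_0H,\qquad \Hom(H',\QQ(0))=0.
\end{equation}
Put $T'=T_{H'}$ and $T''=T_{H''}$. The product map $T'\times T''\to T_H$ is an isogeny.

\begin{dfn}\label{split}
A function $f$ on $T_H$ \emph{splits} if there is a finite union $\Delta\subset T'$ of Hodge cosets of dimension less than $\dim T'$ such that
\begin{enumerate}
\item[(i)] for each $t\in T''$, the function $\chi\mapsto f(\chi t)$ is locally constant on $T'-\Delta$;
\item[(ii)] for each $\chi\in T'-\Delta$, the function $t\mapsto f(\chi t)$ is constructible on $T''$.
\end{enumerate}
It splits \emph{rationally} if the cosets in $\Delta$ can be taken torsion.
\end{dfn}

Sums and differences of functions which split also split. The main result of this section is the following.

\begin{theorem}\label{splitting}
Let $X$ be a variety and let $r:T_H\to H^1(X,\CC^*)$ be an algebraic homomorphism inducing a morphism of mixed Hodge structures $H\to H^1(X,\QQ)$. For each $M\in\mathsf D(X)$, the function $\chi\mapsto h(H_c^*(X,M\otimes L_{r(\chi)}))$ splits. If $M$ is geometric, it splits rationally.
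\end{theorem}

It is used through the next lemma.

\begin{lemma}\label{induction}
Let $f$ be a function on $G$ such that $\chi\mapsto f(\tau\chi)$ splits on $T_H$ for all $\tau$ and $H$. Then $G$ is a finite union of sets $\tau\cdot\Pi\cdot Z$ on which $f$ is constant. For each of them there are $H$ and $\Delta$ as above such that $\Pi$ is a connected component of $T'-\Delta$ and $Z\subset T''$ is locally closed. If the splitting is rational whenever $\tau$ has finite order, all $\tau$ and $\Delta$ can be taken torsion.
\end{lemma}

\begin{proof}
The components of $G$ are torsion Hodge cosets, so it suffices to cover each Hodge coset $\tau T_H$. We use induction on its dimension. The set $T'-\Delta$ is polyhedral in the Hodge setting and connected in the Betti setting, so it has finitely many components. Let $\Pi$ be one of them and let $\chi_0\in\Pi$. By (i), $f(\tau\chi t)=f(\tau\chi_0t)$ for all $\chi\in\Pi$ and $t\in T''$. By (ii), $T''$ is a finite union of locally closed sets $Z$ on which the right side is constant. The sets $\tau\Pi Z$ cover $\tau T_H$ outside $\tau\Delta T''$, which is a finite union of Hodge cosets of smaller dimension.
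\end{proof}

We begin the proof of Theorem \ref{splitting} with semiabelian varieties. We use three known results, the first two for a semiabelian variety $B$.
\begin{enumerate}
\item[(J1)] For $F\in D^b_c(B,\CC)$, the set $\{\chi\in\Char B\mid H^i(B,F\otimes L_\chi)\ne0\}$ is a finite union of Hodge cosets (\cite[Theorem 10.1.1]{BW3}; cf.\ \cite{LMW}, \cite[Theorem 1.3]{Le}).
\item[(J2)] If $F$ is perverse and $i\ne0$, this set is not all of $\Char B$ (\cite{K,LMW}).
\item[(J3)] For $Y$ non-singular and quasiprojective, the sets $\{\chi\mid\dim H^n(Y,L_\chi)\ge l\}$ are finite unions of torsion cosets of subtori (\cite[Theorem 1.1]{BW1}).
\end{enumerate}

\begin{lemma}\label{semiab}
Let $P\in\mathsf P(B)$ be simple. There is a finite union $\Delta_P\subset\Char B$ of Hodge cosets of smaller dimension, outside which $H^i_c(B,P\otimes L_\chi)=0$ for $i\ne0$ and $h(H^0_c(B,P\otimes L_\chi))$ is locally constant. If $P$ is geometric, these cosets can be taken torsion.
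\end{lemma}

\begin{proof}
{\it Step 1. Vanishing.} By (J1), (J2) and duality, $H^i$ and $H_c^i$ vanish for $i\neq0$ outside finitely many proper Hodge cosets. We check that these are torsion in the geometric case.

Let $F$ be a direct summand of $Rf_*\CC_Y$, with $Y$ as in (J3). Write $\dim H^n(Y,f^*L_\chi)=d_1(\chi)+d_2(\chi)$, where $d_1(\chi)=\dim H^n(B,F\otimes L_\chi)$. Both terms are upper semicontinuous. Let $C$ be an irreducible component of $\{d_1\ge1\}$, and let $l_1,l_2$ be the generic values of $d_1,d_2$ on $C$. Let $C'\supset C$ be a component of $\{d_1+d_2\ge l_1+l_2\}$. The generic values on $C'$ are at most $l_1,l_2$, hence equal to them. So $C'\subset\{d_1\ge1\}$ and $C'=C$. By (J3), $C$ is torsion.

Twisting does not change the Euler characteristic, so the lemma follows in the Betti setting.

{\it Step 2. Reduction to variations.} By a \emph{wall} we mean a set $\{\chi\mid\chi(\gamma)=\beta\}$, with $0\ne\gamma\in W_{-2}H_1(B,\ZZ)$ and $|\beta|=1$. Such a $\gamma$ is a morphism $H^1(B)\to\QQ(-1)$, so a wall is a finite union of Hodge cosets. We claim that for every $N\in D^b\MHM(B)$, outside finitely many walls,
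\begin{enumerate}
\item[(a)] the map $H_c^*(B,N\otimes L_\chi)\to H^*(B,N\otimes L_\chi)$ is bijective;
\item[(b)] the numbers $e^p(N,\chi)=\sum_n(-1)^n\dim\Gr_F^pH^n(B,N\otimes L_\chi)$ are locally constant.
\end{enumerate}
This suffices. Indeed, let $w$ be the weight of $P$. By (a) and (H2), $H^0_c(B,P\otimes L_\chi)$ is pure of weight $w$. By Step 1, its Hodge number $h^{p,w-p}$ equals $e^p(P,\chi)$.

Both assertions pass to cones, so by Lemma \ref{tower} we may take $N=g_*V$ with $g:U\to B$. The variety $B$ is a $(\CC^*)^s$-bundle over an abelian variety. Let $\bar B$ be the associated $(\PP^1)^s$-bundle. Choose $\bar U$ and $D=\bigcup D_k$ as in (H3) so that $g$ extends to $\bar U\to\bar B$, and let $D''\subset D$ be the preimage of $\bar B-B$. The image $\gamma_k\in H_1(B,\ZZ)$ of a meridian of $D_k$ lies in $W_{-2}=\ZZ^s$, and is the vector of orders along $D_k$ of the fibre coordinates. Hence $\gamma_k\ne0$ exactly when $D_k\subset D''$.

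Remove the walls $\chi(\gamma_k)\beta=1$, where $D_k\subset D''$ and $\beta$ is an eigenvalue of the monodromy of $V$ around $D_k$. They are torsion if $V$ is geometric.

{\it Step 3. Proof of (a) and (b).} Let $\chi$ lie off these walls and let $j:U\to\bar U$ be the inclusion. A stalk of $Rj_*(V\otimes g^*L_\chi)$ on $D''$ is the cohomology of a free abelian group, one of whose generators acts without the eigenvalue $1$. So it vanishes. Since $\bar U-D''$ is proper over $B$, we get (a).

Let $\V$ be the Deligne extension of $V\otimes g^*L_\chi$. For small $v\in H^1(B,\RR)$ put $\psi=\exp(-2\pi iv)$, and let $\cL_v$ be the logarithmic extension of $g^*L_\psi$ with residue $v(\gamma_k)$ along $D_k$. The eigenvalues of the residues of $\V$ along $D''$ lie in the open interval $(0,1)$, and $v(\gamma_k)=0$ for the other components. So $\V\otimes\cL_v$ is the Deligne extension of $V\otimes g^*L_{\chi\psi}$. By (H3),
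$$e^p(N,\chi\psi)=\sum_{a,b}(-1)^{a+b}\dim H^b\bigl(\bar U,\Omega^a(\log D)\otimes\Gr_F^{p-a}\V\otimes\cL_v\bigr).$$
The real Chern class of $\cL_v$ is $-\sum v(\gamma_k)[D_k]$ (cf.\ \cite[(B.3)]{EV}). It vanishes, because the composition $H^1(U,\RR)\to\bigoplus_k\RR\to H^2(\bar U,\RR)$ in the Gysin sequence is zero. By Riemann--Roch the sum does not depend on $v$.
\end{proof}

\begin{prop}\label{key}
Let $X$ be connected and let $H\subset H^1(X,\QQ)$ be a mixed Hodge substructure with $\Hom(H,\QQ(0))=0$. Let $N_i=g_{i!}V_i[n_i]$ be finitely many objects as in Lemma \ref{tower}. There is a finite union $\Delta\subset T_H$ of Hodge cosets of smaller dimension such that, for every iterated extension $M$ of the $N_i$, the function $h(H_c^*(X,M\otimes L_\chi))$ is locally constant on $T_H-\Delta$. If the $V_i$ are geometric, the cosets can be taken torsion.
\end{prop}

\begin{proof}
Seminormalization is a finite homeomorphism and does not change the cohomology groups or their Hodge structures. So we assume that $X$ is seminormal.

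{\it Step 1. The Albanese map of a covering.} Let $\Gamma$ be the lattice dual to $H\cap H^1(X,\ZZ)$. It is a quotient of $\pi_1(X)$, and $T_H=\Hom(\Gamma,\CC^*)$. Let $\Gamma'\subset\Gamma$ be the annihilator of $W_0H$, and put $\Lambda=\Gamma/\Gamma'$, a free abelian group. Let $\hat X\to X$ and $\pi:\tilde X\to X$ be the coverings with groups $\Gamma$ and $\Lambda$.

Since $F^1H=F^1(H/W_0H)$, the quotient $B=(F^1H)^*/\Gamma'$ is the semiabelian variety with $H^1(B)=H/W_0H$ (cf.\ \cite[10.1]{De}). An element of $\Gamma$ which annihilates $F^1H$ is a morphism $H\to\QQ(0)$, hence is zero. Therefore
\begin{equation}\label{inject}
\Lambda\to B\quad\text{is injective.}
\end{equation}

A class in $F^1H$ is represented by a closed $1$-form on $X_0$, logarithmic at infinity, whose two pullbacks to $X_1$ agree. The class vanishes on $\hat X$. So on $\hat X\times_XX_0$ the form is the differential of a function whose two pullbacks agree, and this function descends to a continuous function on $\hat X$. Normalizing these functions at a base point, we obtain a $\Gamma$-equivariant map $\hat X\to(F^1H)^*$. It induces a $\Lambda$-equivariant map
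$$a:\tilde X\to B.$$
For $\chi\in T_H$ put $\bar\chi=\chi|_{\Gamma'}\in\Char B$. Then $\chi$ makes $L_{\bar\chi}$ equivariant for $\Lambda$, and $\pi^*L_\chi=a^*L_{\bar\chi}$ equivariantly.

{\it Step 2. Algebraicity.} A non-singular variety has $W_0H^1=0$. Hence $\pi$ becomes trivial over $X_0$ and over each $U_i$. Since $X_0\times_XX_0$ has finitely many connected components, each irreducible component of $\tilde X$ meets only finitely many others. So $\tilde X$ is the directed union of the open sets $O$ obtained by deleting all but finitely many components, and each component lies in some $O$. For large $N$, the set $O$ embeds as a Zariski open subset in the finite covering $\tilde X/N\Lambda$. Thus $O$ is a variety, \'etale over $X$, and so seminormal.

On each lift of a component of $X_0$, the map $a$ is the Albanese morphism followed by a homomorphism of semiabelian varieties and a translation. Hence the graph of $a|_O$ is a subvariety of $O\times B$ which is finite and bijective over $O$. By seminormality, $a|_O$ is a morphism.

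{\it Step 3. Direct images.} In the category of ind-objects of $\mathsf P(B)$, put
$$\Phi^n(M)=\varinjlim_O\ \cH^n\bigl((a|_O)_!(\pi|_O)^*M\bigr).$$
Every ind-object is the union of its subobjects of finite length. The $\Phi^n$ take triangles to long exact sequences, and $\Phi^n(M)$ is equivariant for translations by $\Lambda$. If $\tilde g_i$ is a lift of $g_i$ to $\tilde X$, then
\begin{equation}\label{induced}
\Phi^n(N_i)=\bigoplus_{\lambda\in\Lambda}\lambda_*\cH^n\bigl((a\tilde g_i)_!V_i[n_i]\bigr).
\end{equation}
Let $\mathcal S$ be the finite set of simple constituents of the objects $\cH^n((a\tilde g_i)_!V_i)$. Call an ind-object \emph{admissible} if all its simple subquotients are $\Lambda$-translates of members of $\mathcal S$. By (\ref{induced}), all $\Phi^n(M)$ are admissible.

Let $\Delta$ be the preimage of $\bigcup_{P\in\mathcal S}\Delta_P$ under the surjection $T_H\to\Char B$. It does not depend on $M$, and it is torsion in the geometric case. Fix $\chi\notin\Delta$, and extend the functors $H_c^i(B,-\otimes L_{\bar\chi})$ to ind-objects by direct limits. Translations preserve the isomorphism class of $L_{\bar\chi}$. So by Lemma \ref{semiab} these functors vanish on admissible objects for $i\ne0$, and
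$$\omega(Q)=H^0_c(B,Q\otimes L_{\bar\chi})$$
is exact on such objects. The direct limit of the perverse Leray spectral sequences of the maps $a|_O$ now gives
\begin{equation}\label{leray}
H^n_c(\tilde X,\pi^*(M\otimes L_\chi))=\omega(\Phi^n(M)).
\end{equation}
This is an isomorphism of $\Lambda$-modules, and in the Hodge setting also of direct limits of mixed Hodge structures.

{\it Step 4. Negligible constituents.} For a simple admissible $P$, the dimension of $\omega(P)$ is the Euler characteristic $e(P)$. Call $P$ \emph{negligible} if $e(P)=0$.

Suppose that $\lambda_*P\cong P$ for some $\lambda\ne0$. The Euler characteristics of the stalks of $P$ form a constructible function on $B$. Its stabilizer is a constructible subgroup of $B$, hence is closed, and it is infinite by (\ref{inject}). The identity component $B'$ of the stabilizer is then a semiabelian variety of positive dimension, so its Euler characteristic is zero. Integrating the function along the fibres of $B\to B/B'$ gives $e(P)=0$.

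Thus $\Lambda$ acts freely on the classes of non-negligible simple admissible objects. Let $P_1,\dots,P_s\in\mathcal S$ represent the orbits. By (\ref{induced}) and the long exact sequences, $P_j$ has finite multiplicity $m_j^n$ in $\Phi^n(M)$. These multiplicities do not depend on $\chi$.

{\it Step 5. Freeness.} Let $Q$ be an equivariant admissible object in which each $P_j$ has finite multiplicity $m_j$. We claim that $\omega(Q)$ has a finite filtration by $\Lambda$-stable subobjects whose quotients are the modules $\CC[\Lambda]\otimes\omega(P_j)$, each taken $m_j$ times.

Let $Q_0\subset Q$ be the largest subobject having only negligible constituents. It is $\Lambda$-stable and $\omega(Q_0)=0$. Replacing $Q$ by $Q/Q_0$, we may assume that $Q$ has no negligible simple subobject. If $Q\neq0$, it has a simple subobject, which after a translation is some $P_j$. The translates of this subobject are simple and pairwise non-isomorphic, so their sum $Q_1$ is direct. It is $\Lambda$-stable, and $\omega(Q_1)=\CC[\Lambda]\otimes\omega(P_j)$. The claim follows by induction on $\sum m_j$, applied to $Q/Q_1$.

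{\it Step 6. Descent to $X$.} By Step 5, the groups (\ref{leray}) are free over $\CC[\Lambda]$. Hence the spectral sequence
$$H_i\bigl(\Lambda,H^n_c(\tilde X,\pi^*(M\otimes L_\chi))\bigr)\Rightarrow H_c^{n-i}(X,M\otimes L_\chi)$$
shows that the trace map identifies $H^n_c(X,M\otimes L_\chi)$ with the coinvariants of (\ref{leray}). The trace comes from the adjunctions $(\pi|_O)_!(\pi|_O)^*\to\mathrm{id}$, so it respects Hodge structures. The filtration of Step 5 has free quotients, so it induces a filtration of the coinvariants with quotients $\omega(P_j)$. In the Hodge setting we obtain
\begin{equation}\label{formula}
h^{p,q}H^n_c(X,M\otimes L_\chi)=\sum_jm_j^n\,h^{p,q}H^0_c(B,P_j\otimes L_{\bar\chi}).
\end{equation}
In the Betti setting the same formula holds for dimensions. The right side is locally constant by Lemma \ref{semiab}.
\end{proof}

It remains to treat the directions of weight zero.

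\begin{lemma}\label{weightzero}
For $X$ connected and $M\in\mathsf D(X)$, the function $t\mapsto h(H_c^*(X,M\otimes L_t))$ is constructible on $T_0$.
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $T_0$ and let $\cL$ be the tautological rank one local system of $R$-modules on $X$. Take $M_\bullet$ as in Lemma \ref{tower}, with cones $N_i$. Since $W_0H^1(U_i)=0$, we can fix trivializations of the $g_i^*\cL$. Put $E_1=\bigoplus_iH^*_c(X,N_i)$.

Represent $M_\bullet$ by a filtered complex of sheaves. The graded pieces of $R\Gamma_c(X,M\otimes\cL)$ have free cohomology. So this complex is filtered quasi-isomorphic to $E_1\otimes R$, with a strictly triangular differential. Specializing at $t$ gives the spectral sequence of $M_\bullet\otimes L_t$. Its limit term is $A_t/A'_t$, where $A'_t\subset A_t\subset E_1$ are graded subspaces depending constructibly on $t$. This settles the Betti setting.

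In the Hodge setting this is a spectral sequence of mixed Hodge structures, and the structure on $E_1$ does not depend on $t$. Let $E_1=\bigoplus I^{p,q}$ be the Deligne splitting. Since $A_t$ and $A_t'$ are substructures, the Hodge numbers of the abutment are given in each degree by $\dim(A_t\cap I^{p,q})-\dim(A'_t\cap I^{p,q})$. These functions are constructible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
By additivity we may assume that $X$ is connected. We have $r(T'')\subset T_0$, so condition (ii) follows from Lemma \ref{weightzero} applied to $M\otimes L_{r(\chi)}$.

Write $M$ as an iterated extension of objects $N_i=g_{i!}V_i[n_i]$. For $t\in T''$ the local systems $g_i^*L_{r(t)}$ are trivial, so $M\otimes L_{r(t)}$ is an iterated extension of the same objects. By (\ref{decomp}), the image of $H'$ in $H^1(X,\QQ)$ satisfies the hypothesis of Proposition \ref{key}. This gives one exceptional set in $r(T')$ which serves for all $t$. Its preimage in $T'$ is the set $\Delta$ required in (i).
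\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
For compact supports, apply Theorem \ref{splitting} to the objects $M\otimes L_\tau$ and the inclusions $T_H\subset\Char X$, and then use Lemma \ref{induction}. The sets $\tau\Pi$ obtained there are polyhedral. If $M$ is geometric and $\tau$ has finite order, then $M\otimes L_\tau$ is geometric, so these sets can be taken rational. The statement for ordinary cohomology follows, since $H^n(X,M\otimes L_\chi)$ is dual to $H_c^{-n}(X,\mathbb DM\otimes L_{\chi^{-1}})$.
\end{proof}

\begin{remark}
If $H^1(X)$ is pure of weight one, all Hodge cosets have even dimension and the sets $(T'-\Delta)^u$ are connected. The loci are then Boolean combinations of cosets, and no inequalities are needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose a point $(p_e,q_e)$ in each connected component $e$ of $X_0\times_XX_0$. These pairs are the edges of a connected graph whose vertices are the components of $X_0$. Fix a spanning tree, and let $e_1,\dots,e_b$ be the remaining edges.

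Let $K\supset T_0$ be the group of characters which become trivial on $X_0$. For $\chi\in K$, choose a nowhere vanishing section $s$ of $\epsilon^*L_\chi$ with $s(p_e)=s(q_e)$ along the tree. It is unique up to a scalar. Define $t_i(\chi)$ by $s(q_{e_i})=t_i(\chi)s(p_{e_i})$. If all $t_i(\chi)=1$, then $s$ descends to $X$ and $\chi=1$. So the homomorphism $t:K\to(\CC^*)^b$ is a closed embedding. Let $t(Z)$ be defined by polynomials $f_k=\sum_{\alpha\in I}c_{k,\alpha}t^\alpha$, where $I=\{0,\dots,d\}^b$.

Fix $p\in X_0$, and let $\delta_i$ be the basis vectors of $\ZZ^b$. Impose on sections $(\sigma_\alpha)$ of $\CC^I_{X_0}$ the equations
\begin{gather*}
\sigma_\alpha(p_e)=\sigma_\alpha(q_e)\quad(e\text{ in the tree}),\qquad
\sigma_{\alpha+\delta_i}(p_{e_i})=\sigma_\alpha(q_{e_i})\quad(\alpha_i<d),\\
\textstyle\sum_\alpha c_{k,\alpha}\sigma_\alpha(p)=0.
\end{gather*}
Each equation defines a morphism in $D^b\MHM(X)$ from $\epsilon_*\CC^I_{X_0}$ to a skyscraper. Let $M[1]$ be the cone of the resulting morphism to the direct sum of these skyscrapers. Then $M$ is geometric. The group $H^0(X,M\otimes L_\chi)$ has type $(0,0)$ and consists of the sections of $\epsilon^*L_\chi^{\oplus I}$ which satisfy the same equations.

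If $\chi\notin K$, such a section vanishes on one component of $X_0$, and then everywhere by the first equations. If $\chi\in K$, the first two groups of equations say that $\sigma_\alpha=c\,t(\chi)^\alpha s$ for a constant $c$. The last group says that $cf_k(t(\chi))=0$. So $H^0\ne0$ exactly when $\chi\in Z$.

If $\dim T_0\le1$, all the sets $Z^u$ are polyhedral, so the ``if'' parts of (a) and (b) follow from Theorem \ref{global}. If $T_0\ne1$, take for $Z$ a unitary point of infinite order. If $\dim T_0\ge2$, take the curve
\begin{equation}\label{mobius}
2y-xy-2x+1=0
\end{equation}
in a two-dimensional subtorus. Its unitary points form the graph of the M\"obius transformation $y=(2x-1)/(2-x)$ of the unit circle. An infinite polyhedral set contains an arc of a coset, while this curve is irreducible and is not a coset. So $Z^u$ is not polyhedral.
\end{proof}

\section{Complements in germs of singularities}\label{seclocal}

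In this section we prove Theorem \ref{local}. We embed $\X$ as a proper analytic subset of a small ball in $\CC^m$, which is shrunk when necessary, and put $X=\X-\D$. For a projective morphism $Y\to\X$ we denote by $Y^\circ$, $D$ and $E$ the preimages of $X$, $\D$ and $0$. The inclusions are $j:Y^\circ\to Y$ and $i:E\to Y$. The fibre $E$ is a projective variety, and for a local system $V$ on $Y^\circ$ proper base change gives
\begin{equation}\label{basechange}
H^n(Y^\circ,V)=H^n(E,K(V)),\qquad K(V)=i^*Rj_*V.
\end{equation}

\begin{dfn}
$Y$ is a \emph{model} if the pair $(Y,D)$ is locally of the form $(Y_1\times Y_2,\ Y_1\times\{w_1\cdots w_b=0\})$. Here $Y_1$ is a union of coordinate hyperplanes in a polydisc, and $Y_2$ is a polydisc with coordinates $w_1,\dots,w_b$. The sets $w_k=0$ are the \emph{branches} of $D$.
\end{dfn}

On a model, (\ref{basechange}) has a mixed Hodge structure for unitary $V$, by the usual construction for links (cf.\ \cite{DS}). We recall it. Locally, $Rj_*V[\dim Y]$ is the external product of the shifted constant sheaf on $Y_1$ and the shifted direct image of a unitary local system to $Y_2$. Both factors underlie mixed Hodge modules. These local modules glue (cf.\ \cite[2.11]{Sa}). The weight graded pieces are intermediate extensions of unitary local systems on the strata, so they are polarizable.

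The fibre $E$ is the zero set of the coordinates $x_1,\dots,x_m$. So $i^*$ is obtained by taking in succession the cones of $\mathrm{can}:\psi_{x_k,1}\to\phi_{x_k,1}$ (cf.\ \cite[2.24]{Sa}). The result is a complex of polarizable modules on a projective variety. Hence $K(V)$ is an algebraic object of $D^b\MHM(E)$.

This construction is local on $Y$ and commutes with twisting by a unitary local system defined across $D$. It is functorial for pullback by morphisms of models, and for constant coefficients it is defined over $\QQ$. If $Y^\circ$ is non-singular, resolution gives a model with the same $Y^\circ$. Any two such models are dominated by a third, so in this case the structure depends only on $Y^\circ$.

The stalks of $R^1j_*\QQ$ are sums of copies of $\QQ(-1)$, one for each branch. So there is an exact sequence of mixed Hodge structures
\begin{equation}\label{residue}
0\to H^1(E,\QQ)\to H^1(Y^\circ,\QQ)\to\bigoplus_\gamma\QQ(-1),
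\end{equation}
where the last map is evaluation on the meridians $\gamma$ of the branches.

The next lemma reduces an arbitrary $X$ to models. Pullbacks of $V$ are also denoted by $V$.

\begin{lemma}\label{blowup}
There are a model $S$ and finitely many manifolds $C_k$, $P_k$, projective over $\X$, with the following properties. For each local system $V$ on $X$, the map $H^n(X,V)\to H^n(S^\circ,V)$ is injective. For unitary $V$ its image is a mixed Hodge substructure, and the pullbacks to $C_k^\circ$ and $P_k^\circ$ are morphisms for this structure. In both settings,
\begin{equation}\label{additive}
h(H^*(X,V))=h(H^*(S^\circ,V))+\sum_k\bigl(h(H^*(C_k^\circ,V))-h(H^*(P_k^\circ,V))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Principalize the product of the ideals of $\X$ and $\D$ (cf.\ \cite{Wl}). This gives blow-ups $W_N\to\dots\to W_0$ of the ball, with non-singular centres $C_k\subset W_k$ lying over $\X$, after which the preimages of $\X$ and $\D$ are simple normal crossing divisors. Let $P_k\subset W_{k+1}$ be the exceptional divisor and let $X^{(k)}\subset W_k$ be the preimage of $X$. The closure $S$ of $X^{(N)}$ is a model.

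We claim that the sequence
\begin{equation}\label{square}
0\to H^n(X^{(k)},V)\to H^n(X^{(k+1)},V)\oplus H^n(C_k^\circ,V)\to H^n(P_k^\circ,V)\to0
\end{equation}
is exact. The map $X^{(k+1)}\to X^{(k)}$ is proper and is an isomorphism outside $C_k^\circ$, so these groups form a long exact sequence. It remains to prove surjectivity. The cohomology of the projective bundle $P_k^\circ$ is $\bigoplus_a\xi^aH^*(C_k^\circ,V)$, where $\xi$ is the Chern class of the normal bundle of $P_k$. Restrict the Gysin morphism $\CC_{P_k}[-2]\to\CC_{W_{k+1}}$ to $X^{(k+1)}$ and tensor it with $V$. This gives a map $H^{n-2}(P_k^\circ,V)\to H^n(X^{(k+1)},V)$ whose composition with restriction to $P_k^\circ$ is multiplication by $\xi$. Surjectivity follows.

Since $H^n(C_k^\circ,V)$ injects into $H^n(P_k^\circ,V)$, the sequence (\ref{square}) also shows that $H^n(X^{(k)},V)$ injects into $H^n(X^{(k+1)},V)$.

Let $V$ be unitary, and assume by descending induction that $H^n(X^{(k+1)},V)$ is a substructure of $H^n(S^\circ,V)$. The strict transform $\tilde P_k^\circ\subset S^\circ$ is a non-singular proper modification of $P_k^\circ$. So $H^n(P_k^\circ,V)$ is a substructure of $H^n(\tilde P_k^\circ,V)$. Restriction from $S^\circ$ to $\tilde P_k^\circ$ is a morphism, and hence so is the surjection in (\ref{square}). Thus (\ref{square}) is a sequence of mixed Hodge structures, which completes the induction. Summing over $k$ gives (\ref{additive}).
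\end{proof}

We give $H^n(X,V)$ the structure induced from $S^\circ$, which is the only one compatible with pullback. Any two such sequences of blow-ups are dominated by a third, so it does not depend on the choices. If $X$ is non-singular, $S$ can be chosen to dominate a given resolution of $(\X,\D)$, so we recover the structure defined by that resolution. By (\ref{residue}), the types of $H^1(X,\QQ)$ lie in $\{0,1\}^2$.

\begin{proof}[Proof of Theorem \ref{local}]
We use the Hodge setting for (a) and the Betti setting for (b). Let $H\subset H^1(X,\QQ)$ be a substructure and let $\tau\in\Char X$. Put $V'=V\otimes L_\tau$. We show that the function $\chi\mapsto h(H^*(X,V'\otimes L_\chi))$ splits on $T_H$. By (\ref{additive}), it suffices to prove this with $X$ replaced by $Y^\circ$, where $Y$ is a model and $H\to H^1(Y^\circ,\QQ)$ is a morphism.

{\it Step 1. Removing the branches with varying monodromy.} Let $D''\subset D$ be the closed analytic set formed by the branches whose meridians are not annihilated by $H$. Since $E$ is compact, there are finitely many such meridians $\gamma$ up to conjugacy. By (\ref{residue}), each defines a morphism $H\to\QQ(-1)$. It vanishes on $H''$, so it is non-zero on $H'$.

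Let $\Delta\subset T'$ be the union of the sets $\chi(\gamma)\beta=1$, where $\gamma$ is such a meridian and $\beta$ is an eigenvalue of its monodromy on $V'$. This is a finite union of proper Hodge cosets. For $\chi\in(T'-\Delta)T''$, none of these meridians has the eigenvalue $1$ on $V'\otimes L_\chi$. The local fundamental groups of $Y^\circ$ are abelian, so $K(V'\otimes L_\chi)$ vanishes on $E\cap D''$.

{\it Step 2. Passage to an algebraic variety.} Put $E'=E-D''$. A character $\chi\in T_H$ is trivial on the meridians of the remaining branches, so $L_\chi$ extends to $Y-D''$. Restricting to $E'$ defines a homomorphism $r:T_H\to H^1(E',\CC^*)$.

The construction above, with $D''$ in place of $D$, makes $H^1(Y-D'')$ a substructure of $H^1(Y^\circ)$. It contains the image of $H$. The corresponding complex on $E$ is constant on $E'$, so $H^1(Y-D'')\to H^1(E')$ is a morphism. Hence $r$ satisfies the hypothesis of Theorem \ref{splitting}. By Step 1, for $\chi\in(T'-\Delta)T''$ we have
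$$H^n(Y^\circ,V'\otimes L_\chi)=H^n_c\bigl(E',K(V')|_{E'}\otimes L_{r(\chi)}\bigr).$$
By Theorem \ref{splitting} the function defined by the right side splits. After enlarging $\Delta$, so does the function defined by the left side.

{\it Step 3. End of the proof.} Suppose that $V'$ has finite monodromy. Then the cosets in Step 1 are torsion. On each stratum of $E$, the cohomology sheaves of $K(V')$ are the local invariants of $V'$ tensored with exterior powers of the permutation system on the branches. They have finite monodromy, so $K(V')$ is geometric. The splitting is therefore rational in this case.

Now (a) follows from Lemma \ref{induction}. The locus in (b) is Zariski closed, and by the same lemma it is a finite union of sets $\tau(T'-\Delta)Z$. Since $T'\times T''\to T_H$ is finite, the closure of such a set is $\tau T'\bar Z$.
\end{proof}

\begin{corollary}
Let $\X$ have an isolated singularity whose link has $b_1=0$. Then for unitary $V$ all the loci $h^{p,q}H^n(X,V\otimes L_\chi)\ge l$ are polyhedral. The loci $\dim H^n(X,L_\chi)\ge l$ in $\Char X$ are finite unions of torsion cosets.
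\end{corollary}

\begin{proof}
For a resolution $Y$ of $(\X,\D)$, the group $H^1(E,\QQ)=H^1(Y,\QQ)$ injects into $H^1(Y-E,\QQ)=H^1(\X-0,\QQ)=0$. By (\ref{residue}), $T_0$ is trivial.
\end{proof}

\section{Hodge numbers of abelian covers}\label{seccovers}

For a connected variety $X$, let $X(N)$ be the covering corresponding to the homomorphism $\pi_1(X)\to H_1(X,\ZZ/N\ZZ)$. For non-singular quasiprojective $X$, Budur \cite[Theorems 1.8 and 1.9]{B} showed that $\dim\Gr_F^pH^n(X(N))$ is a quasi-polynomial in $N$, as are the numbers $h^{q,0}$ of a non-singular compactification. The following holds with no condition on $W_0H^1$.

\begin{theorem}
For every connected variety $X$, the numbers $h^{p,q}H^n(X(N))$ are quasi-polynomials in $N$. If $X$ is dense and open in a compact normal variety $\bar X$, the same holds for the normalizations $\bar X(N)$ of $\bar X$ in $X(N)$.
\end{theorem}

\begin{proof}
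By Lemma \ref{lift}, $H^n(X(N))=\bigoplus_{\chi^N=1}H^n(X,L_\chi)$ as mixed Hodge structures. Each level set of $h(H^*(X,L_\chi))$ is a finite union of sets $\tau\Pi Z$ as in Lemma \ref{induction}, with $\tau$ of finite order and $\Pi$ rational polyhedral. Since $T'\cap T''$ is finite, a point $\tau\chi t$ of such a set has finite order only if both $\chi$ and $t$ do.

By Laurent's theorem \cite{La}, the torsion points of a closed subvariety of a torus are those of a finite union of torsion cosets. So $Z$ has the same torsion points as a rational polyhedral subset of $T''$. Hence each level set has the same torsion points as a rational polyhedral set. Its points of order dividing $N$ are the points of $\frac1N\ZZ^m$ in a finite disjoint union of relatively open rational polytopes. Their number is a quasi-polynomial by Ehrhart's theorem (cf.\ \cite[4.6]{St}).

For the second claim, let $X_\chi\subset\bar X$ be the set of points near which $L_\chi$ is trivial. It is an open union of strata of a fixed Whitney stratification of $(\bar X,X)$, so there are finitely many possibilities for it. The characters with a given $X_\chi$ form a Boolean combination of closed subgroups, and $\Char X_\chi$ is a subgroup of $\Char X$ because $\bar X$ is normal.

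By normality, the $\chi$-summand of the direct image of $\CC_{\bar X(N)}$ is the extension by zero of the local system $L_\chi$ on $X_\chi$. So $H^n(\bar X(N))=\bigoplus_{\chi^N=1}H^n_c(X_\chi,L_\chi)$. We conclude by applying the previous argument, with compact supports, to each of the varieties $X_\chi$.
\end{proof}

\section{Examples}\label{secex}

\subsection{A curve with two punctures}
Let $X$ be the complement of two points in a compact curve of genus $g\ge1$, and let $\gamma$ be a meridian of one of them. The numbers $(h^{1,0},h^{0,1},h^{1,1})$ of $H^1(X,L_\chi)$ are
$$(g,g,0)\ \text{ if }\chi(\gamma)\ne1,\qquad(g-1,g-1,2)\ \text{ if }\chi(\gamma)=1,\ \chi\ne1,\qquad(g,g,1)\ \text{ if }\chi=1.$$
So $h^{1,1}$ is neither upper nor lower semicontinuous. The three cases are the three stages of the induction in Lemma \ref{induction}, where $B$ is the generalized Jacobian, the Jacobian and a point.

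\subsection{A non-linear locus with constant coefficients}
We use a construction as in \cite{W}. Attach a $3$-cell to $(S^1\times S^1)\vee S^2$ along the element $2y-xy-2x+1$ of $\pi_2=\ZZ[x^{\pm1},y^{\pm1}]$. Realize the resulting homotopy type by a subcomplex of a simplex, and let $X$ be the union of the complex affine spans of its faces. The variety $X$ has the same homotopy type. All non-empty intersections of its components are affine spaces, so $H^*(X,L_\chi)$ has type $(0,0)$.

The locus $h^{0,0}H^3(X,L_\chi)\ne0$ is the unitary part of the curve (\ref{mobius}). On $X\times(\PP^1-\{0,1,\infty\})$, the locus $h^{1,0}H^4\ne0$ is the product of this set with the open triangle computed in the introduction to \cite{Li}. Thus both factors in Theorem \ref{global} are needed, even for constant coefficients.

\subsection{Dependence on the extension class of $H^1$}
Let $X_c$ be obtained from $\CC^*\times\CC$ by identifying $(z,0)$ with $(cz,1)$, where $c\in\CC^*$. Then $H^1(X_c)$ is an extension of $\QQ(-1)$ by $\QQ(0)$. Integration of $dz/z$ gives $B=\CC^*$, and the image of $\Lambda=\ZZ$ is generated by $c$.

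If $c$ is not a root of unity, the extension does not split, and the only one-dimensional Hodge cosets are those of $T_0$. For every $M$, the Hodge numbers are then locally constant outside finitely many points and finitely many circles parallel to $T_0$. If $c=1$, then $X_c$ is the product of $\CC^*$ and a nodal curve. The cohomology of the constant sheaf on this curve jumps along a circle transversal to $T_0$.

\end{document}
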